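# Public Communication in Hidden-Role Games: A Revelation Principle and Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *hidden-role game*, such as *Mafia* or *Avalon*, players must cooperate without knowing who their teammates are. Carminati, Zhang, Farina, Gatti and Sandholm defined the value of such a game as a supremum over conversations of unbounded length, and computed it given private channels and an honest majority. They asked whether it can be computed at all when communication is *public*, and whether public communication admits a revelation principle.

We answer both questions for a coordinated adversary controlling any number of players. Up to an arbitrary loss $\varepsilon$, the uninformed team can use conversations of one canonical form. For a fixed number of players, their length and alphabet size are polynomial in the size of the game and $1/\varepsilon$. The value is therefore computable to any precision. We show that approximating it is PSPACE-complete for every fixed number $n\ge3$ of players. We also show that polynomially many rounds can be necessary, and that exactly optimal conversations need not exist.

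## 1 Introduction

Consider a group of agents who deliberate in the open while some of them secretly work against the rest. The saboteurs hear everything that is said, and they also take part in saying it.

Carminati et al. (2023) formalized this situation as a *hidden-role game*. An uninformed team, MAX, commits to a strategy, including a protocol for talking between moves. An informed team, MIN, best-responds. Suppose that MIN is a coordinated minority and private channels exist. They showed that MAX can then simulate a trusted mediator, which reduces the game to a two-player zero-sum game.

People at a table have no such channels, and over a public channel no mediator can be simulated. The value is then a supremum over all alphabets and all lengths of conversation. Enumerating protocols gives lower bounds but no indication of when to stop. Carminati et al. proved that the problem is NP-hard. Their first open question asks whether it can be solved in finite time, and in particular whether a revelation principle can fix the structure of public communication. We resolve this for a coordinated adversary, which is the adversary of their main theorem.

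**Related work.** Describing a conversation by a martingale of beliefs and promised payoffs goes back to Hart (1985) and Aumann and Hart (1986, 2003). Their characterizations do not bound its length. Basu et al. (2022) use related geometry to decide two-party secure computability within a *given* number of rounds. Bedaywi et al. (2026) design short protocols for common-interest games, which have no adversary.

The closest round bound that we know is due to Braverman and Schneider (2016). They approximate the two-party information complexity of a table of size $N$ using $(N/\varepsilon)^{O(N)}$ rounds. Our bound is polynomial in $N$. More importantly, their parties follow the protocol, whereas an unknown coalition of ours does not.

Alon et al. (2022) show that an observer can identify a single deviator who causes an unlikely event. That idea motivates our auditing procedure. We must also handle coalitions, act before the event occurs, and preserve payoffs afterwards. Removing suspects and continuing is known in secure computation as player elimination (Hirt et al., 2000).

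### 1.1 Main Structural Contributions

Our canonical conversation maintains a public *ledger*. The ledger lists a likelihood for each private state of each player. It also lists a payoff promised to MAX for each private state of the adversary. Each round updates these numbers so that no choice of adversarial messages changes the expectation of the relevant promise. A public *auditor* removes players who steer the conversation suspiciously. At the end, MAX plays so as to honor all promises at once.

**Theorem 1.1** (Revelation principle, informal; formal statement in Theorem 3.8). *Every hidden-role game with public communication and a coordinated adversary has an $\varepsilon$-equilibrium in which each conversation is an audited ledger. For a fixed number of players, the number of rounds and the alphabet size are polynomial in the size of the game and $1/\varepsilon$.*

The proof has two ingredients. The first shortens any ledger, at the price of a small probability of breaking its promises. That probability is measured when messages are drawn at random, so it says nothing yet about an adversary who aims for the failure.

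The second ingredient closes this gap. We show that a ledger that rarely fails under random messages can be run safely against every coalition. The loss is independent of both the length of the ledger and its alphabet. This independence is essential, because the first ingredient buys a smaller failure probability with more rounds and more symbols.

### 1.2 Main Computational Contributions

**Theorem 1.2** (Main result, informal; formal statements in Theorems 4.1 and 4.2). *The coordinated public-communication value of every hidden-role game can be computed to any precision. For every fixed number $n\ge3$ of players, approximating it to inverse-polynomial precision is PSPACE-complete.*

**Lower bounds.** The form of Theorem 1.1 cannot be improved in two respects.

**Theorem 1.3** (Informal; formal statements in Theorem 4.3 and Proposition 5.1). *Polynomially many rounds are sometimes necessary. There is also a three-player game whose value no finite conversation attains.*

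### 1.3 Examples

Two examples show what the auditor must handle.

**Collusion.** Suppose that a plan fails when players 1 and 2 announce the same symbol from a large alphabet. Independent uniform messages almost never cause this, but the pair can cause it at will while each looks perfectly uniform. The auditor must therefore examine sets of players.

**Acting too late.** Suppose that, in each of $R$ rounds, player 1 says "now" with probability $1/R$. The plan fails if player 2 simultaneously sends a much rarer symbol. A corrupt player 2 who always sends that symbol causes failure with constant probability.

One could discard player 2's message in the fatal round. But that decision depends on an honest player's simultaneous message, so it can bias the promises. Our auditor uses no secret information, yet with high probability its decisions in each round depend only on the past and on the corrupt players' messages.

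## 2 Preliminaries

We use the model of Carminati et al. (2023). A *hidden-role game* $\Gamma$ is a finite, timeable, perfect-recall extensive-form game with players $[n]$ and node set $H$. We write $N=|H|\ge2$. Simultaneous moves are allowed. Chance first assigns each player to MAX or MIN. Every player learns its own team, and MIN-players learn the whole assignment. MAX receives a utility in $[-1,1]$, and MIN receives its negative.

In the *public $(M,R)$-extension*, each move after the assignment is preceded by $R$ rounds of talk. In each round, all players simultaneously broadcast a symbol from $[M]$. The *coordinated adversary* sees all observations of the MIN-players and chooses all their messages and actions. MAX-players randomize independently. By Kuhn's theorem, we may take their strategies to be behavioral.

**Definition 2.1.** The *value* of a MAX-profile is its expected utility against a best-responding adversary. Let $\mathsf{CVal}^{M,R}_{\rm pub}(\Gamma)$ be the largest value of a profile in the $(M,R)$-extension, and let
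$$\mathsf{CVal}_{\rm pub}(\Gamma)=\sup_{M,R}\mathsf{CVal}^{M,R}_{\rm pub}(\Gamma).$$
An *$\varepsilon$-equilibrium* is a pair $(M,R)$ with a profile of value at least $\mathsf{CVal}_{\rm pub}(\Gamma)-\varepsilon$.

If all MIN-players receive the same observations, public messages keep their information identical, and they can jointly play any pure strategy of the adversary. Our results then also apply to the *uncoordinated* value. This includes every game with one MIN-player.

## 3 A Revelation Principle for Public Communication

We first treat a single conversation, and then return to the full game.

### 3.1 Communication Phases

**Definition 3.1.** A *phase* consists of the following.

1. For each player $i$, a nonempty set $T_i$ of at most $N$ *types*.
2. A set $\Theta$ of at most $N$ *scenarios*. Scenario $\theta$ has a set $S_\theta\subseteq[n]$ of *honest* players and a distribution $p_\theta$ over their joint types. The remaining players, $K_\theta$, are *corrupt*.
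3. A nonempty set of *continuations* $\xi$, a finite nonempty set of *replies* $y$ for each scenario, and payoffs $u_\theta(t,\xi,y)\in[-1,1]$.

A *protocol* $\pi$ has a finite alphabet and length. It gives each type of each player a message distribution after every partial transcript. It also assigns a continuation $\xi_\tau$ to every complete transcript $\tau$. In scenario $\theta$, the adversary chooses the corrupt players' messages as a function of earlier rounds, and finally chooses a reply. Let $v_\theta(\pi)$ be the smallest expected payoff that it can force.

For nonnegative weights $x=(x_{i,t})$, define
$$g_\theta(x,\xi)=\min_y\sum_t p_\theta(t)\,u_\theta(t,\xi,y)\prod_{i\in S_\theta}x_{i,t_i}.$$
Put $B=N^n$. When all weights lie in $[0,N]$,
$$|g_\theta(x,\xi)|\le B,\qquad |g_\theta(x,\xi)-g_\theta(x',\xi)|\le nN^{n-1}\|x-x'\|_\infty. \tag{1}$$

We will use the following change of measure. Give each player a type-independent *reference* rule that can produce every message its types can. Let $x_{i,t}(\tau)$ be the likelihood ratio of player $i$'s messages in $\tau$ under type $t$ relative to this rule. Given the types, the probability of $\tau$ is its reference probability times $\prod_{i\in S_\theta}x_{i,t_i}(\tau)$. So, for any fixed adversarial message rule followed by optimal replies,
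$$\text{expected payoff}=\mathbb E\,g_\theta(x(\tau),\xi_\tau), \tag{2}$$
where the expectation has the honest players following their reference rules.

### 3.2 Ledgers

A *state* is a vector $z\in\mathbb R^d$ with one coordinate for each pair $(i,t)$, $t\in T_i$, and one for each scenario. Thus $d\le(n+1)N$. A state encodes likelihoods and promises by
$$x_{i,t}(z)=Nz_{i,t},\qquad w_\theta(z)=B(2z_\theta-1).$$
The set of *solvent* states is
$$\Omega=\{z\in[0,1]^d:\ \text{some }\xi\text{ satisfies }g_\theta(x(z),\xi)\ge w_\theta(z)\text{ for all }\theta\}.$$
For a coordinate $c$, put $S_c=\{i\}$ if $c=(i,t)$, and $S_c=S_\theta$ if $c=\theta$.

**Definition 3.2.** A *move* is a full-support product distribution on a finite set of message profiles $m=(m_1,\dots,m_n)$, together with increments $\Delta(m)\in\mathbb R^d$, such that:

- **(a)** $\Delta_{i,t}(m)$ depends only on $m_i$;
- **(b)** $\mathbb E_{m_{S_c}}\Delta_c(m)=0$ for every coordinate $c$ and every fixed choice of the other messages $m_{-S_c}$.

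**Definition 3.3.** A *ledger* is a finite tree with a move $\Delta^\tau$ at each internal node $\tau$, and states satisfying $Z(\tau m)=Z(\tau)+\Delta^\tau(m)$. Its moves define a random path from the root to a leaf.

- Its *deficit* is the expected Euclidean distance from the leaf's state to $\Omega$.
- It *promises* $w$ if its root has all likelihoods equal to $1$ and promises equal to $w$.
- It is *bounded* if all its states lie in $[0,1]^d$.
- It is an *$(M,R)$-ledger* if it is bounded, all leaves have depth $R$, and every move uses the uniform distribution on $[M]^n$.

We abbreviate $x(Z(\tau))$ and $w(Z(\tau))$ to $x(\tau)$ and $w(\tau)$.

**Lemma 3.4** (Representation). *For every protocol $\pi$, some bounded ledger of deficit zero promises $(v_\theta(\pi))_\theta$.*

**Lemma 3.5** (Shortening). *Let $0<\gamma<1$. If $z$ is the root of a bounded ledger of deficit at most $\gamma$, then it is the root of an $(M,R)$-ledger of deficit at most $20d\gamma$, where*
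$$R=\lceil d^5/\gamma^7\rceil,\qquad M=\lceil nR^2/\gamma^2\rceil.$$

Both proofs are in Appendix A.

### 3.3 Auditing

Fix an $(M,R)$-ledger and $0<\varepsilon<1$. Set
$$\eta=\frac{\varepsilon}{2(n+2)B},\qquad \lambda=\frac{n^22^{n+1}B}{\varepsilon},\qquad \beta=\tfrac12\lambda^{-n^2}.$$
Call a leaf *good* if its state has distance less than $\eta$ from $\Omega$, and *bad* otherwise. Label each good leaf $\tau$ with the continuation $\xi_\tau$ of a solvent state within distance $\eta$. By (1),
$$g_\theta(x(\tau),\xi_\tau)\ge w_\theta(\tau)-\varepsilon/2\quad\text{for all }\theta. \tag{3}$$
Label bad leaves arbitrarily.

For each set $A\subseteq[n]$, define the *risk* $\Phi_A$ as follows. At a leaf it is $\beta+\mathbf 1[\text{the leaf is bad}]$. At an internal node,
$$\Phi_A(\tau)=\min_{m_{-A}}\ \mathbb E_{m_A}\Phi_A(\tau m).$$
Fix a minimizer $\operatorname{def}_A(\tau)$, which supplies default messages for the players outside $A$. For $J\subseteq A$, let $\Phi_A(\tau;m_J)$ be the average risk of a child when $m_J$ is given, the rest of $m_A$ is uniform, and $m_{-A}=\operatorname{def}_A(\tau)$. All these numbers are positive.

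The *auditor* is a deterministic procedure that every player runs on the public transcript. It stores a node $\tau$, a set $A$ of *active* players, and a *score* $\Lambda_J$ for each $J\subseteq A$. Initially $\tau$ is the root, $A=[n]$, and all scores are $1$. Fix an ordering of the subsets of $[n]$ by increasing size. On hearing a round's messages $m$, the auditor does the following.

1. For each $J\subseteq A$, compute $\Lambda'_J=\Lambda_J\,\Phi_A(\tau;m_J)/\Phi_A(\tau)$.
2. If some $J$ has $\Lambda'_J>\lambda^{|J|}$, remove the first such $J$ from $A$, reset all scores to $1$, and return to step 1 with the same $m$.
3. Otherwise, replace $\Lambda$ by $\Lambda'$ and move to the child of $\tau$ indexed by $(m_A,\operatorname{def}_A(\tau))$.

Since $\Lambda'_\varnothing=1$, every removal shrinks $A$, so the procedure terminates.

In the *audited protocol*, an active player $i$ of type $t$ sends $m_i$ with probability
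$$\frac{x_{i,t}(\tau m)}{M\,x_{i,t}(\tau)}.$$
By (a) and (b), this is a distribution on $m_i$. A player sends a uniform symbol if it is inactive or the denominator vanishes. After $R$ rounds, MAX plays the continuation at the auditor's leaf.

**Theorem 3.6** (Auditing). *If an $(M,R)$-ledger promises $w$ and has deficit at most $\eta\beta$, then its audited protocol $\pi$ satisfies $v_\theta(\pi)\ge w_\theta-\varepsilon$ in every scenario $\theta$.*

The proof is in Appendix B. Note that the threshold $\eta\beta$ depends on neither $M$ nor $R$.

### 3.4 The Revelation Principle

Apply Lemma 3.4, then Lemma 3.5 with $\gamma=\eta\beta/(20d)$, then Theorem 3.6. Since $1/\gamma\le(N^n/\varepsilon)^{O(n^2)}$, we obtain the following.

**Corollary 3.7.** *There are $M,R\le(N^n/\varepsilon)^{O(n^2)}$, computable from $n,N,\varepsilon$, with the following property. For every phase and every protocol $\pi$, the audited protocol $\pi'$ of some $(M,R)$-ledger satisfies $v_\theta(\pi')\ge v_\theta(\pi)-\varepsilon$ for all $\theta$.*

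One protocol serves all scenarios at once. This lets us replace the conversations of a game one after another.

**Theorem 3.8** (Revelation principle). *Every $n$-player hidden-role game has, for each $0<\varepsilon<1$, a coordinated public-communication $\varepsilon$-equilibrium with*
$$M,R\le\big(|H|^n/\varepsilon\big)^{O(n^2)}$$
*in which every conversation follows the message rules of an audited $(M,R)$-ledger. The numbers $M$ and $R$ are computable from $n$, $|H|$ and $\varepsilon$.*

*Proof.* Start with any $\varepsilon/2$-equilibrium. We modify its conversations in order of depth, temporarily allowing different depths to have different parameters.

Fix a depth $\ell$ and a transcript $\tau_0$ of all earlier conversations. These define a phase.

- The types of player $i$ are its information states in $\Gamma$ at depth $\ell$ as a MAX-player. Use a dummy type if there are none.
- The scenarios are the adversary's information states $\theta$ in $\Gamma$ at depth $\ell$ for which some adversary strategy reaches $(\theta,\tau_0)$ with positive probability. Each determines the honest set. An empty MIN-team counts as one scenario.
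- A continuation is a behavioral MAX-profile for the play after this conversation, as a function of information states in $\Gamma$ and later messages. A reply is a pure adversary strategy for the same play.

The adversary has perfect recall, so the distribution of the node given $(\theta,\tau_0)$ does not depend on its strategy. This distribution defines $p_\theta$ and the conditional expected payoffs $u_\theta(t,\xi,y)$.

After $\tau_0$, the current profile is a protocol $\pi_{\tau_0}$ for this phase. The profile's value is the minimum, over the adversary's earlier play, of
$$\mathbb E[\text{utility}\cdot\mathbf 1\{\text{the game has already ended}\}]+\sum_{\theta,\tau_0}\Pr[\theta,\tau_0]\,v_\theta(\pi_{\tau_0}).$$
Replace every $\pi_{\tau_0}$ using Corollary 3.7 with accuracy $\varepsilon/(2N)$. The first term and the probabilities do not change, and the probabilities sum to at most $1$. The value therefore falls by at most $\varepsilon/(2N)$.

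Later replacements leave these message rules untouched, and there are at most $N$ depths. ∎

## 4 Computing Public-Communication Equilibria

The *value problem* is the following promise problem. We are given an explicit game $\Gamma$ with rational data, a rational $v$, and an integer $1/\varepsilon$ in unary. We must decide whether $\mathsf{CVal}_{\rm pub}(\Gamma)\ge v$ or $\mathsf{CVal}_{\rm pub}(\Gamma)\le v-\varepsilon$.

**Theorem 4.1** (Main theorem). *There is an algorithm that, given any hidden-role game and $\varepsilon>0$, computes $\mathsf{CVal}_{\rm pub}(\Gamma)$ to within $\varepsilon$ and outputs an $\varepsilon$-equilibrium. For every fixed $n$, the value problem is in PSPACE.*

**Theorem 4.2.** *The value problem is PSPACE-hard, even with two MAX-players, one MIN-player, and public roles.*

Adding players who have no information and no effect on payoffs gives PSPACE-completeness for every fixed $n\ge3$.

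**Theorem 4.3.** *For arbitrarily large $L$, there is a three-player game with $O(L^3)$ nodes in which every $\varepsilon$-equilibrium has $R\ge L/2$, for some $\varepsilon=\Theta(L^{-5})$.*

The proofs are in Appendix C. The algorithm searches the tree of public transcripts, whose depth is polynomial by Theorem 3.8. For hardness, the adversary places a single bet after the conversation. The threat of that bet forces two players to release information in a prescribed order, and thereby to act out an interactive proof.

| | Carminati et al. (2023) | This paper |
|---|---|---|
| Computable to any precision | open | yes (Thm. 4.1) |
| Rounds for accuracy $\varepsilon$ | no bound | $(N/\varepsilon)^{\Theta(1)}$ in the worst case (Thms. 3.8, 4.3) |
| Complexity | NP-hard | PSPACE-complete (Thms. 4.1, 4.2) |

*Table 1: Public communication with a coordinated adversary and a fixed number $n\ge3$ of players. The new entries hold with or without an honest majority.*

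## 5 Worked Example

This example shows why Theorem 3.8 allows a loss. It turns a classical four-point configuration (see Aumann and Hart, 1986) into a game.

Alice and Bob are on MAX, and Eve is on MIN. Alice and Bob privately receive independent uniform numbers $a,b\in\{-3,3\}$. After talking, they name points $g$ and $g'$ of
$$P=\{(1,3),\ (3,-1),\ (-1,-3),\ (-3,1)\}.$$
Simultaneously, Eve selects one of the tests $\mathbf 1[g\ne g']$, $\pm(a-g_1)$, $\pm(b-g_2)$. The utility of MAX is $-1/6$ times the selected test.

**Proposition 5.1.** *This game has $\mathsf{CVal}_{\rm pub}=0$, but $\mathsf{CVal}^{M,R}_{\rm pub}<0$ for all $M,R$.*

*Proof.* (*Upper bound*) Let Eve send constant messages and then choose the best test. Its conditional expectation is nonnegative. Given the transcript, $g$ and $g'$ are independent. So the expectation is zero only if they equal the same deterministic point and that point is the posterior mean of $(a,b)$.

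Suppose that this happens at every transcript of positive probability. Reveal each round's messages one at a time. Each step moves only the speaker's coordinate of the posterior mean. The mean starts outside $P$, so there is a deepest node at which it moves. The children of that node include two distinct points of $P$ with a common coordinate. No such points exist.

(*Lower bound*) A player can split its coordinate into any two values in $[-3,3]$ with the correct mean. In two steps, move to $\{-1,1\}^2$. Each point of the cycle
$$(1,1)\to(1,-1)\to(-1,-1)\to(-1,1)\to(1,1)$$
is the midpoint of an axis-parallel segment joining its successor to a point of $P$. Thus each further step reaches $P$ with probability $1/2$. Both players then stop and name that point. The loss tends to zero with the number of rounds. ∎

## 6 Conclusions and Future Research

Against a coordinated adversary, public conversations have a canonical form of polynomial length, and optimizing over them is PSPACE-complete. Several questions remain.

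1. Is the value computable when MIN-players are uncoordinated and hold different information? They can then use the conversation to signal to one another, which condition (b) does not capture.
2. Our exponent grows with $n$, and we have not optimized it. Is there a round bound that is polynomial in $n$ as well?
3. Do particular games, such as *Avalon*, have near-optimal ledgers small enough for people to use?

## A Constructing and Shortening Ledgers

### A.1 Lemma 3.4

Let every player independently draw a uniform type and follow $\pi$. Keep only the transcripts of positive probability. Given a transcript, the types remain independent, so the next message profile has a product distribution. Use these distributions as the reference rules. By Bayes' rule, the likelihood ratio is
$$x_{i,t}(\tau)=|T_i|\Pr[t_i=t\mid\tau]\in[0,N].$$
Its increments satisfy (a) and (b).

Fix a scenario $\theta$ with honest set $S$ and corrupt set $K$. Put $V(\tau)=g_\theta(x(\tau),\xi_\tau)$ at leaves, and
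$$V(\tau)=\min_{m_K}\mathbb E_{m_S}V(\tau m)$$
at internal nodes. Then $|V|\le B$. By (2), the root value of $V$ is the value against an adversary restricted to the retained messages. It is therefore at least $v_\theta(\pi)$.

Define $w_\theta$ from the root downward, starting at $v_\theta(\pi)$ and maintaining $-B\le w_\theta\le V$. For each $m_K$ we have $\mathbb E_{m_S}V(\tau m)\ge w_\theta(\tau)\ge-B$. Hence there is $a=a(\tau,m_K)\in[0,1]$ for which
$$w_\theta(\tau m):=-B+a\,(V(\tau m)+B)$$
averages to $w_\theta(\tau)$ over $m_S$. This gives (b) and maintains the invariant. Every leaf is solvent, as witnessed by $\xi_\tau$. ∎

### A.2 Lemma 3.5

We combine three ideas: smoothing a value function, as in numerical stochastic control (Krylov, 2000); bundling copies of a signal (Braverman and Schneider, 2016); and sampling a small support (Lipton et al., 2003).

**Step 1: Few rounds in expectation.** Set
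$$\alpha=\gamma^7/d^5,\qquad h=\gamma/\sqrt d,\qquad r=\gamma^3/d^2.$$
For $y\in\mathbb R^d$, define
$$f(y)=\inf\ \mathbb E\big[\operatorname{dist}(Z(\tau),\Omega)+\alpha|\tau|\big].$$
The infimum is over all ledgers rooted at $y$, bounded or not. Here $\tau$ is the random leaf and $|\tau|$ is its depth.

The same tree of moves can be rooted anywhere, so $f$ is $1$-Lipschitz. Stopping immediately gives $f\le\operatorname{dist}(\cdot,\Omega)$. Prepending a move $\Delta$ gives $f(y)\le\alpha+\mathbb Ef(y+\Delta)$.

Let $F(y)=\mathbb Ef(y+hG)$, where $G$ is a standard Gaussian vector. Then $|F-f|\le\gamma$, and every move satisfies
$$F(y)\le\alpha+\mathbb EF(y+\Delta). \tag{4}$$
For unit vectors $u,e$, Gaussian integration by parts gives
$$|\partial_u\partial_e^2F(y)|=h^{-2}\big|\mathbb E[\partial_uf(y+hG)(\langle G,e\rangle^2-1)]\big|\le2/h^2.$$

Fix a move with $s^2=\mathbb E\|\Delta\|^2>0$, and put $\psi(y)=\mathbb EF(y+\Delta)-F(y)$. Since $\mathbb E\Delta=0$, Taylor's theorem applied to $\partial_uF$ shows that $\psi$ is $(s^2/h^2)$-Lipschitz.

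Let $k=\lceil r^2/s^2\rceil$, and let $\Sigma_j$ be the sum of $j$ independent copies of $\Delta$. Then $\Sigma_k$ is itself a single move, in which each player announces a $k$-tuple of messages. Also, $\mathbb E\|\Sigma_j\|\le s\sqrt j\le r$ for $j<k$. By (4),
$$-\alpha\le\mathbb EF(y+\Sigma_k)-F(y)=\sum_{j=0}^{k-1}\mathbb E\psi(y+\Sigma_j)\le k\big(\psi(y)+rs^2/h^2\big).$$
It follows that
$$\psi(y)\ge-\Big(\frac\alpha{r^2}+\frac r{h^2}\Big)s^2=-\frac{2\gamma}d\,s^2. \tag{5}$$
This also holds when $s=0$.

Sum (5) along the given ledger. Its states form a martingale in $[0,1]^d$, so the expected sum of its squared increments is at most $d$. At its leaves, the expectation of $F$ is at most $2\gamma$. Thus $F(z)\le4\gamma$ and $f(z)\le5\gamma$. Choose a ledger $Z$ rooted at $z$ with
$$\mathbb E\big[\operatorname{dist}(Z(\tau),\Omega)+\alpha|\tau|\big]\le6\gamma. \tag{6}$$

**Step 2: Clipping and truncating.** A *draft* is defined like a bounded ledger, except that (b) may fail. For a draft $P$, the *local drift* of coordinate $c$ at $(\tau,m_{-S_c})$ is
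$$\big|\mathbb E_{m_{S_c}}P_c(\tau m)-P_c(\tau)\big|.$$
Let $D_c$ be the expected sum of local drifts along the random path.

Define
$$\operatorname{clip}(a)=a+(-a)_+-(a-1)_+,\qquad e(a)=(-a)_++(a-1)_+.$$
These are the projection onto $[0,1]$ and the distance from it. Let $P=\operatorname{clip}(Z)$, coordinate by coordinate. Both $(-a)_+$ and $(a-1)_+$ are convex. By (b) and Jensen's inequality, the local drift is therefore at most
$$\mathbb E_{m_{S_c}}e(Z_c(\tau m))-e(Z_c(\tau)).$$
These bounds telescope. Since $\Omega\subseteq[0,1]^d$, (6) gives $D_c\le6\gamma$. For the same reason, clipping does not increase distances to $\Omega$.

Cut the tree at depth $R=\lceil1/\alpha\rceil$, and pad shorter branches with zero moves. By (6), a path is cut with probability at most $6\gamma$. The resulting draft has deficit at most $6\gamma(1+\sqrt d)$, and still $D_c\le6\gamma$.

**Step 3: Sampling.** Build a complete tree of depth $R$ over $[M]^n$, mapping its nodes to nodes of the draft. Map root to root. At a node mapped to $\tau$, draw fresh independent samples $a_i^1,\dots,a_i^M$ from each player $i$'s message distribution at $\tau$. Map child $(j_1,\dots,j_n)$ to $\tau(a_1^{j_1},\dots,a_n^{j_n})$. Copying states along this map gives a new draft.

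Averaged over the samples, the image of a uniform path has the old path distribution. So the expected deficit is unchanged.

To bound the drift, fix a node, a coordinate $c$ and the indices $j_{-S_c}$, and condition on the samples that these indices select. The new average over $j_{S_c}$ is an average of $[0,1]$-valued variables, each of which has the old average as its mean. Two of them are independent unless their indices agree in some position of $S_c$. This happens for at most a fraction $n/M$ of pairs, so the average has variance at most $n/M$. The new $D_c$ thus has expectation at most $6\gamma+R\sqrt{n/M}\le7\gamma$.

We may therefore fix the samples so that the new draft, again called $P$, satisfies
$$\text{deficit}+\sum_cD_c\le6\gamma(1+\sqrt d)+7d\gamma\le20d\gamma. \tag{7}$$

**Step 4: Removing the drift.** Define states $Y$ from the root $z$ downward by
$$Y_c(\tau m)=\operatorname{clip}(P_c(\tau m)+b).$$
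Choose $b=b(c,\tau,m_{-S_c})\in[-1,1]$ so that the average over $m_{S_c}$ equals $Y_c(\tau)$. Such a $b$ exists by the intermediate value theorem. For $c=(i,t)$, the equation does not involve $m_{-i}$, and we choose $b$ independently of it. Then $Y$ is an $(M,R)$-ledger.

For fixed $b$, the difference $Y_c(\tau m)-P_c(\tau m)$ has the same weak sign for all $m_{S_c}$. Hence
$$\mathbb E_{m_{S_c}}|Y_c(\tau m)-P_c(\tau m)|=\big|Y_c(\tau)-\mathbb E_{m_{S_c}}P_c(\tau m)\big|.$$
This is at most $|Y_c(\tau)-P_c(\tau)|$ plus the local drift. By induction, $\mathbb E|Y_c-P_c|\le D_c$ at the leaf. By (7), the deficit of $Y$ is at most $20d\gamma$. ∎

## B Auditing and Proof of Theorem 3.6

Call a maximal stretch of the auditor's computation with the same active set an *epoch*.

**The auditor always reaches a good leaf.** A minimum is at most an average. Backward induction therefore gives $\Phi_A\le\Phi_{A'}$ whenever $A\subseteq A'$, so a removal never increases the current risk.

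Within an epoch, the current risk is $\Lambda_A$ times the risk at the start of the epoch, and step 2 ensures that $\Lambda_A\le\lambda^{|A|}$. By Markov's inequality, a uniform path ends at a bad leaf with probability at most $\beta$. So the initial risk is at most $2\beta$. For every sequence of messages, the final risk is thus at most
$$2\beta\,\lambda^{n+(n-1)+\dots+1}\le1.$$
A bad leaf has risk $1+\beta$, so it is never reached.

**An ideal auditor.** Fix a scenario $\theta$ with honest set $S$ and corrupt set $K$, and fix a deterministic message rule for the adversary. For the rest of the proof, honest players send independent uniform symbols. We return to their true strategies at the end, using (2).

Alongside the real auditor, run an *ideal* auditor on the same transcript. It differs only in that step 2 considers just the sets $J\subseteq K$. For such sets, $\Lambda'_J$ involves no honest message of the current round.

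All of the ideal auditor's removals in a round are therefore determined by the past and $m_K$. The child to which it moves is indexed by $m_S$, together with entries for $K$ that are likewise determined. By (b), the promise $w_\theta$ along its path is a martingale. Its final leaf $\tau^*$ satisfies
$$\mathbb E\,w_\theta(\tau^*)=w_\theta. \tag{8}$$

**The two auditors rarely differ.** Say that an *accident* occurs if, at some execution of step 1 by the ideal auditor,
$$\Lambda'_{J\cup\{i\}}>\lambda\,\Lambda'_J\quad\text{for some }i\in S\text{ and }J\subseteq A\setminus\{i\}.$$

Fix $i$, $J$ and an epoch number. An epoch executes step 1 at most once per round. When it does so with $J\cup\{i\}\subseteq A$, the ratio $\Lambda'_{J\cup\{i\}}/\Lambda'_J$ is multiplied by
$$\Phi_A(\tau;m_{J\cup\{i\}})\,/\,\Phi_A(\tau;m_J).$$
In every other round, take the multiplier to be $1$.

Condition on the past and on all current messages except $m_i$. This determines whether the execution takes place, and it determines $\tau$ and $A$. Messages are simultaneous, so $m_i$ is still uniform and the multiplier has mean $1$. The product of the multipliers is thus a nonnegative martingale starting at $1$. By the maximal inequality, it exceeds $\lambda$ with probability at most $1/\lambda$.

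There are at most $n$ epochs with $A\ne\varnothing$, and at most $n2^{n-1}$ pairs $(i,J)$. Hence
$$\Pr[\text{accident}]\le n^22^{n-1}/\lambda=\varepsilon/(4B). \tag{9}$$

If there is no accident, the two auditors agree throughout. To see this, suppose that they agree so far and the real auditor selects a set $J$ containing an honest player $i$. Then
$$\Lambda'_{J\setminus\{i\}}\ge\Lambda'_J/\lambda>\lambda^{|J|-1},$$
which contradicts the choice of $J$ as the first qualifying set. So any set that the real auditor selects lies in $K$, and the ideal auditor selects it too. If the real auditor selects nothing, neither does the ideal one.

**The payoff.** Let $\hat x_{i,t}$ be the likelihood ratio of player $i$'s actual messages under the audited protocol, relative to uniform messages. While $i$ is active, the ratio telescopes to $x_{i,t}$ at the real auditor's node. If $i$ is removed, the ratio stays at the value of $x_{i,t}$ at some child of that node. In either case $\hat x_{i,t}\in[0,N]$.

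By (2), the payoff is $\mathbb E\,g_\theta(\hat x,\xi)$, where $\xi$ labels the real auditor's leaf. If there is no accident, that leaf is $\tau^*$, it is good, and no honest player was removed. Then (3) gives
$$g_\theta(\hat x,\xi)\ge w_\theta(\tau^*)-\varepsilon/2.$$
If there is an accident, (1) gives $g_\theta(\hat x,\xi)\ge w_\theta(\tau^*)-2B$. By (8) and (9), the payoff is at least $w_\theta-\varepsilon$. ∎

## C Complexity Bounds and Proofs

### C.1 Theorem 4.1

Take $M,R$ from Theorem 3.8 with accuracy $\varepsilon/4$. A play contains at most $nN(R+1)$ decisions by MAX, each with at most $\max(M,N)$ options. Round each behavioral distribution to multiples of $2^{-b}$. For a suitable $b=O(\log(nNMR/\varepsilon))$, this changes the payoff against every adversary strategy by at most $\varepsilon/4$.

The best rounded profile therefore has value within $\varepsilon/2$ of $\mathsf{CVal}_{\rm pub}(\Gamma)$. There are finitely many rounded profiles, which proves the first claim.

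For the space bound, call a depth in $\Gamma$ together with a transcript a *public state*. Public states form a tree of depth $O(NR)$. A behavioral profile consists of a separate table at each public state, listing a distribution for each MAX information state of $\Gamma$ at that depth.

A nondeterministic machine traverses this tree depth-first and guesses each table on entry. Each state is entered once, so the guesses define a single profile. For each node $h$ at the current depth, the machine passes down the product of the chance and MAX probabilities leading to $h$ and the current transcript $\tau$.

For each adversary information state $\theta$, the machine returns the minimum continuation payoff $C(\theta,\tau)$, weighted by these products. In a round of talk,
$$C(\theta,\tau)=\min_{m_{K_\theta}}\sum_{m_{S_\theta}}C(\theta,\tau m).$$
At a move of $\Gamma$, it minimizes over the adversary's actions. For each action, it adds the weighted payoffs of the resulting terminal nodes to the values $C$ of the resulting information states. By perfect recall, this computes the exact best-response value. The machine accepts if that value is at least $v-\varepsilon/2$.

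For fixed $n$, the stack has polynomial depth, and each frame holds polynomially many numbers. These have a common denominator of polynomial bit length: the product of the input denominators times $2^{bnN(R+1)}$. The claim follows from NPSPACE = PSPACE (Savitch, 1970). ∎

### C.2 Theorems 4.2 and 4.3

**A game against nature.** Let $O=\{\pm e_0,\pm e_1\}\subset\mathbb R^2$. In each step $j=1,\dots,L$, a prover picks a bit $z$, nature picks a uniform sign, and the outcome is $o_j=\pm e_z$. The input lists *forbidden triples* $((j_s,a_s))_{s=1}^3$, with $a_s\in O$. The prover loses if some listed triple has $o_{j_s}=a_s$ for all $s$.

It is PSPACE-hard to distinguish an optimal winning probability of $1$ from one of at most $1/2$. Indeed, every PSPACE language has a polynomial-time public-coin interactive proof with perfect completeness and soundness error at most $1/2$ (Shamir, 1992). Use one step for each message bit and each coin. Add steps in which the prover supplies the gate values of the verifier's circuit. Correct evaluation and acceptance are expressed by clauses of width three, and each clause gives at most eight forbidden triples. By padding, we may assume that $L$ is odd.

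**The team game.** Alice and Bob are on MAX, and Eve is on MIN. Among the indices $1,\dots,L+1$, Alice owns the odd ones and Bob the even ones. Each independently receives a uniform private type $(j,a,b)$, where $j$ is an index that the player owns and $a,b\in O$. Each thus has $2\kappa$ types, where $\kappa=4(L+1)$.

Let $\phi_{j,a}=\kappa b$ if the owner of $j$ has a type $(j,a,b)$, and $\phi_{j,a}=0$ otherwise. Put $u_j=\sum_a\phi_{j,a}$. After the conversation, Alice names $g\in O$. Simultaneously, Eve selects either the test $0$ or one of the following tests.

1. (*Order*) $\pm(u_{j-1}-a)_s\,(\phi_{j,a})_{s'}$, for $2\le j\le L+1$, $a\in O$ and coordinates $s,s'$.
2. (*Range*) $\langle a,u_j\rangle-1$, for $j\le L$ and $a\in O$.
3. (*Acceptance*) $\sum_{s=1}^3\langle a_s,u_{j_s}\rangle-2$, for a forbidden triple.
4. (*Completion*) $1-\langle g,u_{L+1}\rangle$.

The utility of MAX is the selected test times $-1/(2\kappa^2)$. It lies in $[-1,1]$, and the game has polynomial size. The test $0$ shows that the value is at most $0$.

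**Completeness.** Suppose that the prover can always win. Alice and Bob ignore Eve's messages. Put $o_0=e_0$. In round $j$, let $z$ be the prover's next choice, taken arbitrarily when $j=L+1$. If the owner of $j$ has type $(j,o_{j-1},\pm e_z)$, it announces that sign. Otherwise it announces a uniform sign. The announced sign times $e_z$ defines $o_j$.

Each announcement is uniform given the past. It doubles the posterior of one type, sets that of its opposite to zero, and leaves the rest unchanged. So at the end, the posterior mean of $\phi_{j,a}$ is $o_j$ if $a=o_{j-1}$, and is zero otherwise. Alice names $o_{L+1}$.

The two types are independent given the transcript, so every test has nonpositive conditional expectation. The value is $0$.

**Conversations with small loss proceed in order.** Fix any MAX-profile. Let Eve send constant messages and choose the test with the largest conditional expectation $Q\ge0$. Put $\delta=\mathbb EQ$ and $\zeta=1/(32L)$. Unmarked norms below are maximum norms.

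Reveal each round's messages one at a time. Let $Y_{j,a}(r)$ and $U_j(r)$ be the posterior means of $\phi_{j,a}$ and $u_j$ after $r$ steps, and let $T$ be the last step. These martingales start at zero. The types stay conditionally independent, and a step changes only the speaker's martingales. By convexity of the norm,
$$\|U_{j-1}(r)-a\|\,\|Y_{j,a}(r)\| \tag{10}$$
is therefore a submartingale. By the order tests, its final value is at most $Q$. Alice's action is conditionally independent of Bob's type, so the completion test gives $Q\ge1-\|U_{L+1}(T)\|$.

Let $\mathcal G$ be the event that all the processes (10) stay at most $\zeta^2$ and that $\|U_{L+1}(T)\|\ge1/2$. By the inequalities of Doob and Markov,
$$q:=\Pr[\text{not }\mathcal G]\le4L\delta/\zeta^2+2\delta=O(L^3\delta). \tag{11}$$

Let $\sigma_j$ be the first time that $\|U_j\|>4\zeta$. Let $\rho_j$ be the first time that $U_j$ is within $\zeta$ of a point of $O$, and call that point $o_j$. Either time may be infinite, and $\sigma_j\le\rho_j$.

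Suppose that $\mathcal G$ holds and $\sigma_j<\infty$, with $j\ge2$. At time $\sigma_j$, some $\|Y_{j,a}\|$ exceeds $\zeta$, so $\|U_{j-1}-a\|\le\zeta$. That step was taken by the owner of $j$, so it did not move $U_{j-1}$. Hence $\rho_{j-1}<\sigma_j$. Since $\sigma_{L+1}<\infty$ on $\mathcal G$, downward induction gives
$$\rho_1<\sigma_2\le\rho_2<\dots\le\rho_L<\sigma_{L+1}\le T\quad\text{on }\mathcal G. \tag{12}$$

**Soundness.** Suppose that the prover wins with probability at most $1/2$. Let $E_j$ be the event that $\rho_i<\sigma_{i+1}$ for all $1\le i\le j$. This event is determined at time $\rho_j$, and it contains $\mathcal G$. Put $\rho_0=0$, and let $E_0$ be the sure event.

Let $W(o_1,\dots,o_j)$ be the prover's optimal winning probability after these outcomes. Given $o_1,\dots,o_{j-1}$, define $b\in\mathbb R^2$ by
$$b_z=\tfrac12\big(W(o_1,\dots,o_{j-1},e_z)-W(o_1,\dots,o_{j-1},-e_z)\big).$$
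Then $\|b\|_1\le1$, and
$$W(o_1,\dots,o_j)\le W(o_1,\dots,o_{j-1})+\langle b,o_j\rangle.$$

On $E_{j-1}$, the vector $b$ is known at time $\rho_{j-1}$. Moreover, $\rho_j>\rho_{j-1}$ and $\|U_j(\rho_{j-1})\|\le4\zeta$. Optional stopping gives
$$\mathbb E\big[\mathbf 1_{E_{j-1}}\langle b,U_j(\min(\rho_j,T))\rangle\big]\le4\zeta.$$
On $E_j$, the inner product is at least $\langle b,o_j\rangle-\zeta$. On $E_{j-1}\setminus E_j$, which has probability at most $q$, it is at least $-\kappa$. Thus $\mathbb E[\mathbf 1_{E_j}\langle b,o_j\rangle]\le5\zeta+\kappa q$. Summing over $j$ and using $W\ge0$ gives
$$\Pr[E_L\text{ and }(o_1,\dots,o_L)\text{ wins}]\le\tfrac12+L(5\zeta+\kappa q). \tag{13}$$

Next, let $X_j=1-\langle o_j,U_j(T)\rangle$ if $\rho_j<\infty$, and $X_j=0$ otherwise. Optional stopping gives $\mathbb EX_j\le\zeta$, and the range tests give $X_j\ge-Q$. Hence $\mathbb E(X_j)_+\le\zeta+\delta$. If $E_L$ holds and a forbidden triple occurs, its acceptance test gives $Q+3\sum_j(X_j)_+\ge1$. So
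$$\Pr[E_L\text{ and }(o_1,\dots,o_L)\text{ loses}]\le\delta+3L(\zeta+\delta). \tag{14}$$

Add (13) and (14). Using $\Pr[E_L]\ge1-q$, $8L\zeta=1/4$ and (11), we get
$$\tfrac14\le(1+L\kappa)q+4L\delta=O(L^5\delta).$$
Every profile therefore has value at most $-\delta/(2\kappa^2)\le-cL^{-7}$, for an absolute constant $c>0$. Together with completeness, this proves Theorem 4.2. ∎

For Theorem 4.3, take no forbidden triples. The game has $O(L^3)$ nodes and value $0$. The martingales move in at most $2R$ steps. If $R<L/2$, then (12) is impossible, so $q=1$. By (11), $\delta=\Omega(L^{-3})$, and the profile has value at most $-\Omega(L^{-5})$. ∎
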